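\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Vis}{\operatorname{Vis}}
\newcommand{\dist}{\operatorname{dist}}

\title[Nonmeasurability in the homogeneous planar case]{Connected homogeneous self-similar sets in the plane are not Minkowski measurable, barring exceptional sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lapidus conjectured that lattice self-similar sets of non-integer dimension which satisfy the open set condition are never Minkowski measurable. This is a theorem on the line. In the plane it is known for sets with a piecewise polynomial tube formula and for some families of dusts. We prove it for all connected planar sets generated by maps with a common linear part, except those with a special pair of parallel sides. Such a pair can occur only if a power of the linear part is division by an integer. Nothing is assumed about the open set, the rotation angle, the shape of the holes or the number of neighbor maps. We show moreover that the periodic function in the volume asymptotics is not smooth, so that these sets have infinitely many nonreal complex dimensions.
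\end{abstract}

\maketitle

\section{Introduction}

Whether a self-similar set is Minkowski measurable (see Def.~\ref{def:mm}) is expected to depend on the scaling ratios of its iterated function system (IFS). Let $S=\{S_1,\dots,S_N\}$, $N\ge2$, be a system of contracting similarities of $\mathbb R^d$ satisfying the open set condition (OSC), with attractor $F$ of dimension $D$. The system is \emph{lattice} if all its ratios are integer powers of one number. Lapidus \cite[Conj.~3]{Lap} conjectured that, for $d-1<D<d$, the set $F$ is Minkowski measurable exactly when $S$ is nonlattice.

Nonlattice sets are Minkowski measurable by results of Lapidus, Falconer and Gatzouras \cite{Lap,Fal,Gat}. In the lattice case one has
\begin{equation}\label{eq:asymp}
\lambda_d(F_\eps)=\eps^{d-D}\bigl(P(\eps)+o(1)\bigr),\qquad \eps\to0,
\end{equation}
where $F_\eps$ is the parallel set and $P$ is multiplicatively periodic. The problem is to show that $P$ is not constant. Kombrink and Winter \cite{KW} solved it for $d=1$. For $d\ge2$, the available proofs require explicit knowledge of the parallel volume.

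We take $d=2$ and consider \emph{homogeneous} systems, whose maps all have the same linear part. These are always lattice. A \emph{side} of $F$ is its intersection with a supporting line, and a side is \emph{straight} if it contains a segment. Two parallel sides form an \emph{exceptional pair} if
\begin{itemize}
\item both have infinitely many connected components,
\item at least one of them is straight, and
\item they are incommensurable (see Def.~\ref{def:exc}).
\end{itemize}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F\subset\mathbb R^2$ be the attractor of a homogeneous self-similar system satisfying the OSC. Suppose that $F$ is connected, that $D$ is not an integer, and that $F$ has no exceptional pair of sides. Then the function $P$ in \eqref{eq:asymp} is not of class $C^6$. In particular,
\begin{enumerate}[label=(\roman*)]
\item $F$ is not Minkowski measurable;
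\item the tube zeta function $\int_0^1\eps^{s-3}\lambda_2(F_\eps)\,d\eps$ has infinitely many poles on the line $\operatorname{Re}s=D$.
\end{enumerate}
\end{theorem}

The poles in (ii) are complex dimensions of $F$ in the sense of \cite{LRZ}. The condition on the sides holds automatically in most cases.

\begin{cor}\label{cor:main}
Let $F$ be a connected homogeneous planar self-similar set with the OSC and non-integer dimension. Each of the following implies the conclusions of Thm.~\ref{thm:main}.
\begin{enumerate}[label=(\roman*)]
\item No power of the linear part equals $b^{-1}\mathrm{Id}$ with $b\in\mathbb N$.
\item The set of translation vectors is centrally symmetric; for instance, $N=2$.
\item The maps are $z\mapsto (z+d)/b$ with $b\in\mathbb N$ and $d\in\mathbb Q^2$.
\end{enumerate}
\end{cor}

\begin{proof}
We use the description of sides in Sec.~\ref{sec:sides}. In case (i) there is no straight side. In cases (ii) and (iii), a straight side is commensurable with the opposite one.
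\end{proof}

\begin{remark}
We do not settle the whole planar conjecture. Thm.~\ref{thm:main} says nothing about inhomogeneous systems, disconnected attractors or exceptional pairs. Totally disconnected homogeneous sets are easy to treat; see Rem.~\ref{rem:dust}.
\end{remark}

The proof rests on a rigidity theorem, Thm.~\ref{thm:rigid}. Under the OSC, neighboring pieces of $F$ can occur in exponentially many relative positions, and the singularities which they create in the parallel volume could conceivably add up to a smooth function. We show that exponential growth forces pieces to slide freely along a line. If $P$ is smooth, then $F$ has no necks, and this line must lie in $F$ and shield its two sides from each other. So the complement of $F$ has only subexponentially many local shapes. It follows that on most short intervals the parallel volume is very close to a series whose coefficients have a fixed sign, which a smooth periodic profile cannot match.

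We compare this with earlier work in more detail. Nonmeasurability for $d\ge2$ has been proved in the following situations.
\begin{enumerate}[label=(\alph*)]
\item There is a feasible open set with boundary in $F$ whose generator has finitely many components, each with polynomial inner parallel volume \cite{DKORU,LPW}.
\item The parallel volume of $F$ inside the generator of a suitable open set is piecewise polynomial. This is the pluriphase condition of Kombrink, Pearse and Winter \cite{KPW}.
\item $F$ belongs to certain families of planar Cantor dusts and $n$-flake dusts \cite{FL1,FL2}.
\end{enumerate}
Unlike (a) and (b), our result is restricted to homogeneous planar systems, but it needs no tube formula and no particular open set. It allows holes with fractal boundary and pieces which cross each other.

Several ideas come from elsewhere. Singularities at critical radii are used in \cite{KW,FL2}, and the positivity behind Prop.~\ref{prop:neck} is a form of the Kneser property \cite{Sta}. Sliding along fault lines is familiar from tilings \cite{Ken1,FR}. Building a segment out of many small displacements is an idea from \cite{FHOR}, where the weak separation property fails; here the displacements arise from exponential growth under the OSC.

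Sec.~\ref{sec:prelim} collects the notation and basic facts. The results are proved in Sec.~\ref{sec:results}, and Sec.~\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minkowski measurability and the periodic function}

\begin{defn}\label{def:mm}
For compact $A\subset\mathbb R^2$ put $A_\eps=\{x:\dist(x,A)\le\eps\}$. The set $A$ is \emph{Minkowski measurable} of dimension $D$ if $\eps^{D-2}\lambda_2(A_\eps)$ has a positive finite limit as $\eps\to0$.
\end{defn}

From now on $F$ is connected and $D$ is not an integer, so $1<D<2$ and $F$ does not lie in a line. We identify $\mathbb R^2$ with $\mathbb C$ and write $B_R$ for the closed disc of radius $R$ about $0$. After rescaling and passing to an iterate, $F\subset B_1$ and the maps are
\[
z\mapsto(z+d)/\beta,\qquad d\in\cD,\qquad \#\cD=N=|\beta|^D,
\]
where either $\beta>1$ is real (the \emph{real case}) or $\beta/|\beta|$ is not a root of unity (the \emph{spiral case}). A point $\sum_{k\ge1}\beta^{-k}d_k$ of $F$ has the \emph{address} $d_1d_2\dots$.

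For a word $\omega=d_1\dots d_n$ put $t(\omega)=\sum_k\beta^{n-k}d_k$, and let $T_n$ be the set of these numbers. Then $K_n:=\beta^nF=F+T_n$. Translates of $F$ are called \emph{pieces}. By \cite{Sch} there is a bounded feasible open set $O$ which meets $F$, and then $F\cap O$ is dense in $F$. The sets $O+t(\omega)$, $|\omega|=n$, are disjoint subsets of $\beta^nO$. In particular, the $N^n$ points of $T_n$ are separated by a constant independent of $n$.

Let $R\ge20$ be any number so large that $(|\beta|-1)R\ge\max_{\cD}|d|$ and
\begin{equation}\label{eq:R}
|z|>R-1\ \Longrightarrow\ |\beta z+d'-d|>R\qquad(d,d'\in\cD).
\end{equation}
A long prefix $\kappa$ of an address of a point of $F\cap O$ satisfies $B_R+t(\kappa)\subset\beta^{|\kappa|}O$. The same then holds for every word containing $\kappa$. Constants $c,C>0$ may depend on the system and on $R$.

The next lemma is standard; up to a constant factor, $P$ is the function $p$ of \cite[Thm.~3.1]{KPW}.

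\begin{lemma}\label{lem:V}
Put $V_n(\eps)=N^{-n}\lambda_2((K_n)_\eps)$. There is a positive continuous function $P$ with $P(|\beta|\eps)=P(\eps)$ such that $V(\eps):=\eps^{2-D}P(\eps)$ satisfies $V_n=V+O(\theta^n)$ on each compact subinterval of $(0,\infty)$, for some $\theta<1$. Equivalently, \eqref{eq:asymp} holds with a power-saving error.
\end{lemma}

\begin{proof}
Take $R>2\eps+2$. The set $K_{n+1}$ consists of $N$ translates of $K_n$. A piece of one of them whose word contains $\kappa$ is at distance more than $2\eps$ from the other translates. The remaining words form a proportion $O(\theta^n)$, so $0\le V_n-V_{n+1}\le C\theta^n$. The limit is positive because $T_n$ is separated. Finally, $\eps^{D-2}V_n(\eps)$ is the value of $r^{D-2}\lambda_2(F_r)$ at $r=|\beta|^{-n}\eps$.
\end{proof}

\subsection{Sides and visible points}\label{sec:sides}

For a unit vector $u$, let $\Phi_u$ be the side of $F$ with outer normal $u$, and let $\cD_u$ be the set of digits maximizing $\langle\cdot,u\rangle$. Let $E$ be the finite set of $u$ with $\#\cD_u\ge2$. Distinct sets $\cD_u$ share at most one digit.

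In the real case, $\Phi_u$ is the attractor of the digits $\cD_u$, and separation gives $\#\cD_u\le\beta$. If $\#\cD_u<\beta$, then $\Phi_u$ has box dimension less than one, and we call it \emph{thin}. If $\#\cD_u=\beta$, then $\beta$ is an integer and $\Phi_u$ is a self-affine tile of its line. Such a tile has interior points \cite{LW1}, and its digit differences $\cD_u-\cD_u$ lie in a cyclic group \cite{Ken2,LW2}.

In either situation, the boundary $\partial\Phi_u$ relative to the line has upper box dimension less than one. Indeed, for a tile, the addresses of boundary points avoid any word whose cylinder lies in the interior.

\begin{defn}\label{def:exc}
In the real case, $\Phi_u$ and $\Phi_{-u}$ are \emph{commensurable} if $\cD_u-\cD_u$ and $\cD_{-u}-\cD_{-u}$ together generate a discrete group.
\end{defn}

Let $\Vis$ be the compact set of points of $F$ which are nearest in $F$ to some point $x$ with $\dist(x,F)\ge\eps_0$.

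\begin{lemma}\label{lem:vis}
The following holds if $\eps_0$ is large enough.
\begin{enumerate}[label=(\roman*)]
\item In the real case, $\Vis\subset\bigcup_{u\in E}\Phi_u$. If $a\in\Vis$ is nearest to such a point $x$ and $x-a$ has direction $u\in E$, then $a\in\Phi_u$.
\item In the spiral case, $\Vis$ has upper box dimension zero. In particular, no side is straight.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\sum\beta^{-k}d_k$ be nearest to $x$, and let $u$ be the direction of $x-a$. Changing $d_k$ to another digit $d$ does not bring $a$ closer to $x$. Hence
\[
\bigl\langle d-d_k,(\beta/|\beta|)^ku\bigr\rangle\le C|\beta|^{-k}/\eps_0\qquad(d\in\cD).
\]
In the real case all $d_k$ are thus almost maximal in the direction $u$, and (i) follows.

In the spiral case, let $u$ range over an arc of length $\xi$. For large $k$ the digit $d_k$ is determined, unless the rotated arc comes within $\xi$ of $E$. By equidistribution this happens with frequency at most $C\xi$. So $\Vis$ is covered by $O_\xi(N^{C\xi k})$ cylinders of level $k$, for every $\xi>0$.
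\end{proof}

\subsection{States, paths and patches}

For a word $\omega$ beginning with $\kappa$, the \emph{state} of $\omega$ is
\[
Z(\omega)=(T_{|\omega|}-t(\omega))\cap B_R.
\]
It has at most $M=M(R)$ points. By \eqref{eq:R}, $Z(\omega d)=(\beta Z(\omega)+\cD-d)\cap B_R$. Each point $\beta z+d'-d$ of $Z(\omega d)$ has a unique \emph{parent} $z$ and \emph{digit} $d'$. A sequence of successive descendants is a \emph{lineage}.

\begin{defn}
A \emph{full path} of length $n$ is a sequence of successive states $Z_0,\dots,Z_n$, together with its digits $d_1,\dots,d_n$. Its \emph{end} is $Z_n\cap B_{R-1}$.

A \emph{pair path} is a sequence $Z_k=\{0,z_k\}\subset B_R$, together with digits $d_k,d_k'$, where $z_0=0$ and $z_k=\beta z_{k-1}+d'_k-d_k$. Its end is $z_n$.
\end{defn}

The ends of the pair paths are the points of $(T_n-T_n)\cap B_R$. Each pair path is contained in a full path starting at $Z(\kappa)$. A \emph{limit path} is a two-sided infinite limit of shifted paths: the sets $Z_k$ converge, and the digits and parent relations stabilize. Limit paths form a compact space on which the shift acts.

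A \emph{patch} is a finite set which agrees, in the open disc of radius $10$, with a limit of states. When dealing with full paths we call patches \emph{admissible}. When dealing with pair paths we call $\{0,z\}$ admissible if $O\cap(O+z)=\emptyset$. Both conditions are closed.

\section{Statement and proof of the main results}\label{sec:results}

We derive Thm.~\ref{thm:main} from the following statement, which does not mention volumes. A \emph{neck} is a closed disc contained in $O$ which meets $F$ in exactly two points, the ends of a diameter.

\begin{theorem}\label{thm:rigid}
Suppose that $F$ has no neck and no exceptional pair of sides. Then there are families $\cT_n$ of cardinality $e^{o(n)}$ such that, for every $t\in T_n$, the set $\cN=(T_n-t)\cap B_{R/2}$ satisfies one of the following.
\begin{enumerate}[label=(\arabic*)]
\item $\cN\in\cT_n$.
\item The base $\beta$ is an integer, and there is a line $\ell$, with both unit normals in $E$, such that each piece $F+z$, $z\in\cN$, lies in one of the two closed half-planes bounded by $\ell$. For either half-plane, the pieces in it together with $\ell$ form a translate of a member of $\cT_n$. The chord $\ell\cap B_{R/2}$ lies in a side of a set $\beta^{n-k}(F+t')-t$ with $k\le n$ and $t'\in T_k$.
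\end{enumerate}
\end{theorem}

\subsection{Necks}

\begin{prop}\label{prop:neck}
If $P\in C^2$, then $F$ has no neck.
\end{prop}

\begin{proof}
For a compact set $A$ with distance function $d_A$, the function $\varphi_A=(|x|^2-d_A^2)/2$ is convex. Its gradient is the nearest point of $A$ almost everywhere. Put $\mu_A=\Delta\varphi_A\ge0$. For $0\le f\in C_c^\infty(0,\infty)$, integration by parts gives
\[
\int f(d_A)\,d\mu_A=\int\bigl(2f(d_A)+d_Af'(d_A)\bigr)\,d\lambda_2 .
\]
Take $A=K_n$ and divide by $N^n$. By Lemma~\ref{lem:V}, the right side tends to $\int f\,(V'-\eps V'')\,d\eps$.

Suppose there is a neck, with coordinates chosen so that it touches $F$ at $(0,\pm\rho)$. Let $B$ be a small closed box about its center. The $N^n$ translates $B+t$ are disjoint, and near each of them $d_{K_n}$ is a translate of $d_F$. Hence
\begin{equation}\label{eq:dens}
\int_Bf(d_F)\,d\mu_F\le C\int f\,d\eps
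\end{equation}
for $f$ supported near $\rho$.

Fix $\eta>0$, take $B=[-\delta,\delta]\times[-\eta\delta,\eta\delta]$, and let $\delta\to0$. On $B$ we have $d_F=\rho-|x_2|+o(\delta)$. The nearest points tend to $(0,\rho)$ along the top edge and to $(0,-\rho)$ along the bottom edge. Therefore $\mu_F(B)\ge\partial_2^2\varphi_F(B)\ge2\delta\rho$, whereas \eqref{eq:dens} gives $\mu_F(B)\le C\eta\delta$. This is impossible for small $\eta$.
\end{proof}

\begin{remark}\label{rem:dust}
Lemma~\ref{lem:V} and Prop.~\ref{prop:neck} do not use connectedness. If $F$ is totally disconnected, a shortest segment from a small relatively clopen subset of $F\cap O$ to the rest of $F$ is the diameter of a neck. Such sets are therefore not Minkowski measurable either.
\end{remark}

\begin{lemma}\label{lem:split}
Suppose that $F$ has no neck. Let $Z$ be a patch and $\Delta\subset B_8$ a closed disc such that $(F+Z)\cap\Delta$ is the union of disjoint nonempty compact sets $A_1,A_2$.
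\begin{enumerate}[label=(\roman*)]
\item Some shortest segment from $A_1$ to $A_2$ is the diameter of a disc which is not contained in the interior of $\Delta$.
\item If $F$ has no straight side, then the concentric disc $c\Delta$ does not meet both $A_1$ and $A_2$. Here $c>0$ depends only on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The states approximating $Z$ inherit the splitting. If (i) fails, their shortest segments span discs inside $\Delta$. A third point in such a disc would be closer to both ends, so after rescaling we have a neck.

Suppose (ii) fails. Then there are discs $\Delta_j\subset O$ and splittings of $F\cap\Delta_j$ for which the minimum of $|a_1-a_2|/\dist(a_1,\partial\Delta_j)$, over points $a_i$ of the two parts, tends to zero. Move a minimizing $a_1$ to the origin, magnify by a power of $\beta$ so that $|a_1-a_2|\in[2\eps_0,2|\beta|\eps_0)$, and pass to a limit. Since pieces are connected, we obtain two locally finite unions of pieces whose distance $\delta_0\ge2\eps_0$ is attained.

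The ends of the shortest segments between them lie in locally finitely many translates of $\Vis$. By Lemma~\ref{lem:vis}, the closed set of these segments is totally disconnected. So it has a nonempty compact, relatively open subset. Take a small closed neighborhood of this subset, in the space of pairs of points, which contains no other shortest segment.

For large $j$, let $(a_1',a_2')$ be a closest pair in this neighborhood for the $j$th magnified splitting. These pairs approach the compact subset. A third point $a$ of the disc with diameter $[a_1',a_2']$, say in the first part, satisfies
\[
\delta_0^2-o(1)\le|a-a_2'|^2\le|a_1'-a_2'|^2-|a-a_1'|^2 .
\]
So $a$ is close to $a_1'$, and $(a,a_2')$ is a closer pair in the neighborhood. Hence there is no third point, and we have found a neck.
\end{proof}

\subsection{Exponential growth implies sliding}

For $n$ in an infinite set, let $\mathcal P_n$ be a family of paths of length $n$ of one of two types.
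\begin{itemize}
\item[(F)] All full paths which start at a given state (depending on $n$) and whose digits $d_k$ lie in a fixed subset of $\cD$.
\item[(P)] All pair paths which avoid a fixed list of patterns. A pattern consists of a value $z_k$ and the next $m$ pairs of digits, with $m$ fixed.
\end{itemize}

Suppose that $\beta$ is an integer. An interval of times is \emph{idle} if some lineage has a constant digit throughout it. For pair paths, it is also called idle if the two lineages have their digits in $\cD_u$ and $\cD_{-u}$ respectively, where $\Phi_u,\Phi_{-u}$ are commensurable or both thin. We need the following property.
\begin{equation}\label{eq:idle}
\text{\parbox{0.8\textwidth}{From a given $Z_a$, idle intervals of length $l$ lead to $e^{o(l)}$ sets $Z_{a+l}$, uniformly in $Z_a$.}}
\end{equation}
A constant lineage is determined by its starting point and its digit, and at most $M$ pieces lie near it. So \eqref{eq:idle} holds for full paths. For pair paths it is proved in Lemma~\ref{lem:idle}.

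\begin{prop}\label{prop:slide}
Suppose that the paths in $\mathcal P_n$ have at least $e^{hn}$ different ends, where $h>0$.
\begin{enumerate}[label=(\roman*)]
\item For type \textup{(F)}, there are a finite set $Z\ni0$, velocities $v\colon Z\to B_1$ with $v(0)=0$, a point $z_*\in Z$ with $v(z_*)\ne0$, and a point $p\in F\cap(F+z_*)$ with the following property. For all $\sigma\in[0,1]$, the points $z+\sigma v(z)$ are distinct and form an admissible set.
\item Let $\beta$ be an integer and assume \eqref{eq:idle}. For either type, the conclusion of \textup{(i)} holds for all $\sigma\in[-1,1]$. Here $Z=Z_0$ for a limit path of the family, $p$ has the address $d_1d_2\dots$, and $z_*$ has an endless lineage. In this limit path, some interval is not idle, and a lineage whose digits eventually lie in a subset of $\cD$ has all its digits, past and future, in that subset.
\end{enumerate}
\end{prop}

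In (ii), it follows that no lineage has eventually constant digits.

\begin{proof}
Let $U_l$ be the finite set $(T_l-T_l)-(T_l-T_l)$. If $\beta$ is an integer, its elements are integer combinations of the digits with coefficients $O(\beta^l)$. Any $N+1$ of them satisfy a nontrivial integer relation with coefficients $e^{O(l)}$. Hence, in case (ii),
\begin{equation}\label{eq:clusters}
\{\log|y|:0\ne y\in U_l\}\text{ is covered by $N$ intervals of length $Cl$.}
\end{equation}

For every end choose the lexicographically first path in $\mathcal P_n$ with that end. Give these \emph{minimal} paths equal probabilities. Let $Q$ be large and put
\[
k_0=\lfloor c_1Q/(M+1)\rfloor,\qquad \eta=1/(k_0|\beta|),
\]
where $c_1>0$ is specified in Step 2 and does not depend on $Q$. Choose lengths $l_1,\dots,l_Q$, each a large multiple of the previous one, with $l_1$ large, and then take $n$ large. A \emph{window} is an interval $(a,e]=(jl_i,(j+1)l_i]\subset(0,n]$.

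\emph{Step 1: skeletons and rivals.}
At each multiple $e$ of $l_1$, label the points of $Z_e$ in lexicographic order. The \emph{skeleton} of the path records, for every such $e$:
\begin{itemize}
\item the number of labels and the label of $0$;
\item the ancestors of the labels at time $e-l_1$;
\item for how many further steps, truncated at $l_1$, each label has descendants;
\item for pair paths, the last $m$ pairs of digits.
\end{itemize}
There are at most $e^{hn/8}$ skeletons. The skeleton determines the \emph{lifetime} $\tau_i$ of each label $i$, that is, the last time at which it has a descendant. We put $\tau_i=\infty$ if it has one at time $n$. The label is \emph{alive} at time $t$ if $\tau_i\ge t$.

Two minimal paths are \emph{rivals} for a window $W=(a,e]$ of length $l$ if they have the same skeleton and agree up to time $a$. Their \emph{displacement} is the vector $y$ of differences of equally labelled points at time $e$. Since the ancestors agree, $y_i\in U_l$. For $t\ge e$ put
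\[
\|y\|_t=|\beta|^{t-e}\max\{|y_i|:\tau_i\ge t\}.
\]

If two rivals differ in $W$, then $\|y\|_t>\eta$ for some $t$. Suppose not, and replace the digits in $W$ of the lexicographically later rival by those of the earlier one. Labels with $\tau_i=\infty$ have $y_i=0$. The descendants of any other label move by at most $|\beta|\eta\le1$ at time $\tau_i+1$. They stay outside $B_{R-1}$ and, by \eqref{eq:R}, do not contribute to the end. For pair paths no forbidden pattern is created, since $z_e$ and the last $m$ pairs of digits agree. So we get an earlier path in $\mathcal P_n$ with the same end, a contradiction.

\emph{Step 2: there are many good times.}
In Step 3 we define, for each window $W$ and each $t>e$, a function $f_{W,t}$ on the labels alive at $t$. It depends only on the skeleton and on the path up to time $a$, and it is zero in case (i). Call $t$ \emph{good} for $W$ if there is a rival, at displacement $y$ from our path, such that
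\begin{equation}\label{eq:good}
\begin{gathered}
\|y\|_{t'}\le\eta\quad(e\le t'<t),\qquad \eta/2<\|y\|_t\le|\beta|\eta,\\
\langle\beta^{t-e}y,f_{W,t}\rangle\le0 .
\end{gathered}
\end{equation}
The real inner product is taken over the labels alive at $t$. In case (ii) we also require that $W$ is not idle.

Fix the skeleton and the path up to time $a$. Consider the words which minimal paths then have in $W$, and let $g$ denote the number of good times of such a word. Divide these words into $C(\eta)$ groups of $\|\cdot\|_e$-diameter at most $\eta$. At each later time $t$, a group has diameter at most $|\beta|\eta$. If its diameter exceeds $\eta$, split it as follows. Take a member for which the inner product in \eqref{eq:good} is least. The members within $\eta/2$ of it form one new group. The others are divided into at most $C_0$ groups of diameter at most $\eta$, where $C_0$ depends only on $M$ and $\beta$. By Step 1, all groups end up as singletons.

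At a splitting, \eqref{eq:good} holds for all members outside the first new group. In case (i) it holds for all members. Thus, in case (i), $\sum x^g\le C(\eta)$ for $x=1/(C_0+1)$.

In case (ii), splittings occur at only $Cl$ times, by \eqref{eq:clusters}. Distinct words have distinct sets $Z_e$, by Step 1, so \eqref{eq:idle} gives
\[
\sum x^g\le C(\eta)(1+C_0x)^{Cl}+e^{o(l)}\qquad(0<x<1).
\]
In both cases there is $x\in(0,1)$, independent of $Q$, with $\sum x^g\le e^{hl/4}$ for large $l$.

Let $G_i$ be the total number of good times of the windows of length $l_i$. Multiplying over these windows and summing over skeletons gives $\sum_{\text{paths}}x^{G_i}\le e^{hn/2}$. By Jensen's inequality, the mean of $G_i$ is at least $4c_1n$, where $c_1=h/(8\log(1/x))$.

\emph{Step 3: selection.}
Since $U_l$ is finite, there is $\Lambda_i$ such that every good time of a window of length at most $l_i$ is less than $a+\Lambda_i$. Put $\Lambda_0=0$. Discard a good time $t$ of a window of length $l_i$ if $t\le e+\Lambda_{i-1}$, if $t>n-Q$, or if a label of the window has its lifetime in $[t,t+Q)$. For large $l_i$ this lowers $G_i$ by at most $c_1n$.

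The windows for which a given $t$ is still good are now pairwise disjoint. Go through them chronologically. \emph{Select} each one, unless it contains $\tau+1$ for the lifetime $\tau$ of a label of an earlier selected window. At least a proportion $1/(M+1)$ is selected. For each selected $W$, fix the first rival satisfying \eqref{eq:good} and put $w_W=\beta^{t-e}y$.

In case (ii), let $f_{W,t}$ be the sum of the $w_{W'}$ over those selected windows $W'$ which end by time $a$ and have as many labels alive at $t$ as $W$ has. These labels correspond bijectively by ancestry. The definition is recursive in time and has the dependence required in Step 2.

For a random path and a random time $t$, the mean number of selected windows is at least $3k_0$. So at least $k_0$ are selected for some path and time. In case (ii), \eqref{eq:clusters} shows that $t$ is good for at most $C$ windows of each length. Hence at least $k_0$ are selected with probability at least $c_2>0$, independently of $Q$.

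\emph{Step 4: displacements add.}
Consider such a path and time, and the first $k_0$ selected windows. Regard each $w_W$ as a function on $Z_t$, by ancestry. We claim that, for every set $J$ of these windows, the points
\[
z+\sum_{W\in J}w_W(z),\qquad z\in Z_t,
\]
are distinct and form an admissible set. To see this, replace the digits in the windows of $J$ by those of the chosen rivals. For pair paths the claim follows from the formula for $z_t$.

For full paths, let $t'\le t$ be a time which lies in no window of $J$, except as its right end. We show the following by induction on $\#J$. Displace the points of $Z_{t'}$ by the vectors $\beta^{t'-e}y$ of the windows of $J$ with $e\le t'$. The resulting points are positions of distinct pieces relative to the modified word, with unchanged ancestors before the first window of $J$. They include all such positions of modulus at most $R-\#J\,|\beta|\eta$.

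Add to $J$ an earlier window $(a,e]$, and let $t'\ge e$. This moves the descendants of the label $i$ by $\beta^{t'-e}y_i$, and it preserves ancestors up to time $a$. If $\tau_i\ge t'-1$, the move is at most $|\beta|\eta$. If $\tau_i<t'-1$, use the induction hypothesis at time $\tau_i+1$, which lies in no window of $J$ by the selection rule. After the move, the label has no descendant in $B_{R-1}$ at that time, and hence none in $B_R$ later. This proves the claim.

Each $w_W$ is bounded by $1/k_0$. Its modulus exceeds $\eta/2$ at some point of $Z_t$ which has descendants at time $t+Q$. By the pigeonhole principle, there are such a point $z_*$ and a set $J_0$ of windows for which $v=\sum_{J_0}w_W$ satisfies $|v(z_*)|\ge c$. Include each window of $J_0$ independently with probability $\sigma$. A variance estimate shows that some subset sum is within $O(k_0^{-1/2})$ of $\sigma v$.

In case (ii), group the windows by their number of labels alive at $t$. By \eqref{eq:good}, the sum over each of these at most $M$ groups has squared norm at most $M/k_0$. So the sum of all $w_W$ is $O(k_0^{-1/2})$. Using the complement of $J_0$, we approximate $-\sigma v$ as well.

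\emph{Step 5: the limit.}
Letting $Q\to\infty$ proves (i) by compactness.

For (ii), shift a random minimal path to a random time, and let $\nu$ be a weak limit of the resulting laws as $n\to\infty$. This is a shift-invariant measure on limit paths, and it does not depend on $Q$. Consider the limit paths which have the approximate sliding property of Step 4 at time $0$, and a non-idle interval in $[-\Lambda_Q,0]$. They form a closed set of measure at least $c_2$. Hence a set of paths of positive measure has this property for infinitely many $Q$, and these paths slide exactly.

Finally, fix a subset of $\cD$. In any limit path there are at most $M$ times at which a lineage begins an endless run of digits from this subset, because runs with different beginnings are eventually distinct lineages. By invariance, almost surely there is no such time.
\end{proof}

\subsection{The case when $F$ has no straight side}

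The first two lemmas are needed in both cases.

\begin{lemma}\label{lem:fault}
Let $x\in(F+z)\cap(F+z')$ and $v\ne0$. Suppose that $O+z+\sigma v$ misses $O+z'$ for all small $|\sigma|$. Then, near $x$, the two pieces lie on opposite sides of the line through $x$ parallel to $v$. In the real case, the addresses of $x$ in the two pieces eventually lie in $\cD_u$ and $\cD_{-u}$ respectively, where $u\perp v$.
\end{lemma}

\begin{proof}
Take small cylinders of the two pieces which contain $x$. If they are small compared with the range of $\sigma$, the corresponding copies of $O$ have disjoint projections along $v$. Each cylinder projects onto a nondegenerate interval, in which the projection of its copy of $O$ is open and dense. So the two intervals share only an endpoint.
\end{proof}

\begin{lemma}\label{lem:gaps}
Suppose that $F$ has no neck, and that the points $z+\sigma v(z)$ are distinct and form a patch for all $\sigma$ near $\sigma_0$. Suppose that at $\sigma_0$ the pieces containing a point $x\in B_2$ have exactly two velocities. Then a cylinder of $F$ has a straight side parallel to the difference of these velocities.
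\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fault}, the two groups of pieces lie near $x$ on opposite sides of a line parallel to that difference. If there is no such straight side, their traces $X$ and $Y$ on the line are nowhere dense near $x$. Arbitrarily close to $x$ we find $a\in X$ with a gap of $X$ on its left, and $a'\in Y$ with a gap of $Y$ on its right.

For some $\sigma_1$ near $\sigma_0$, the points $a$ and $a'$ coincide. In a small disc $\Delta$ about this point there are no other pieces, and the two groups meet only at the center. Now change $\sigma$ slightly, so that $a'$ moves to the left of $a$. The groups become disjoint in $\Delta$, and all shortest segments between them are close to the center. This contradicts Lemma~\ref{lem:split}(i).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:rigid} when no side is straight]
It suffices to show that the full paths from $Z(\kappa)$ have $e^{o(n)}$ ends. Then $(T_n-T_n)\cap B_{R-1}$ has $e^{o(n)}$ points, and alternative (1) always holds. Suppose not, and apply Prop.~\ref{prop:slide}(i).

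Assume that, for some $\sigma\in(0,1)$, a point of $B_2$ lies in three pieces with distinct velocities $v_1,v_2,v_3$. By Lemma~\ref{lem:fault}, each two of them are separated near this point by a line parallel to $v_i-v_j$, which supports a cylinder of each. The velocities are not collinear, since three pieces cannot be pairwise on opposite sides of one line.

There are countably many choices of such triples of lines, attached to the moving pieces. If one triple were concurrent for two values of $\sigma$, the velocity $w$ of the common point would satisfy $w-v_i\parallel v_i-v_j$ for all $j\ne i$. This gives $w=v_i$ for each $i$, which is absurd. So three velocities meet for only countably many $\sigma$.

By Lemma~\ref{lem:gaps}, for all other $\sigma\in(0,1)$, pieces of different velocities are disjoint in $B_2$. In the unit disc about $p$, separate the pieces of velocity $0$ from the rest. The two parts contain $p$ and $p+\sigma v(z_*)$. For small $\sigma$ this contradicts Lemma~\ref{lem:split}(ii).
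\end{proof}

\subsection{The case when $F$ has a straight side}

Now $\beta$ is an integer. We assume the hypotheses of Thm.~\ref{thm:rigid}.

\begin{lemma}\label{lem:idle}
Property \eqref{eq:idle} holds for pair paths.
\end{lemma}

\begin{proof}
Constant lineages were treated above. For commensurable sides, $z_{a+l}$ lies in a coset of a fixed discrete group, and the coset is determined by $z_a$ and $l$. This leaves boundedly many values.

Let $\Phi_u$ and $\Phi_{-u}$ both be thin. It suffices to show that the full paths with digits in $\cD_u$ from a given state have $e^{o(l)}$ ends, uniformly in the state. Otherwise apply Prop.~\ref{prop:slide}(ii).

Fix an address of $p$ in each piece containing it. None of these addresses is eventually constant, so each lies eventually in at most one set $\cD_{u'}$. For the piece $F$ this set is $\cD_u$. By Lemma~\ref{lem:fault}, pieces of different velocities have opposite directions $u'$. So there are exactly two velocities at $p$, and their difference is perpendicular to $u$. By Lemma~\ref{lem:gaps}, $\Phi_u$ or $\Phi_{-u}$ is straight, a contradiction.
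\end{proof}

Suppose that $\Phi_u$ is a finite union of segments. Its endpoints have eventually constant addresses. There is $c_*>0$ such that every point of $\Phi_u$ whose address is not eventually constant has a shift at distance at least $c_*$ from $\partial\Phi_u$.

Indeed, suppose that the shifts $p_k$ are all within $c_*$ of endpoints $e_k$. For small $c_*$ this forces $e_{k+1}=\beta e_k-d_{k+1}$. Then $p_k-e_k$ is multiplied by $\beta$ at each step, and so it vanishes.

\begin{lemma}\label{lem:nopen}
Let $\Phi_u$ be a finite union of segments, incommensurable with $\Phi_{-u}$. There is $c>0$ with the following property. Let $0\ne z\in T_n-T_n$, and suppose that $\Phi_{-u}+z$ comes within $c$ of a point $p\in\Phi_u$ with $\dist(p,\partial\Phi_u)\ge c_*$. Then $F$ and $F+z$ lie on opposite sides of the line of $\Phi_u$.
\end{lemma}

\begin{proof}
Think of $u$ as pointing up, and let $H$ be the height of $F$. Suppose that the bottom of $F+z$ lies below the top of $F$, necessarily by at most $c$. Magnify by $\beta^j$ so that this depth lies in $(H/\beta,H]$. If $c$ is small, $j$ is large. Consider the \emph{lower} pieces along $\beta^j\Phi_u$ and the \emph{upper} pieces along $\beta^j(\Phi_{-u}+z)$.

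Fix a small disc in $O$ whose center lies below the top of $F$ by less than $H/\beta$. An upper piece is connected, so it has a point at the depth of this center. It cannot meet the copy of $O$ belonging to a lower piece. So there is an interval, of length independent of $j$, which contains no horizontal offset of an upper piece from a lower one.

The top sides of the lower pieces cover a segment of length $c_*\beta^j$ about $\beta^jp$ without overlap, as comparison of lengths shows. Their positions and endpoints lie in a translate of a fixed cyclic group. The covering condition is a reversible recurrence, with finitely many states, for the indicator sequence of the positions. So the positions are periodic along the segment, with a period $L$ from a fixed finite set of rational multiples of a digit difference of $\cD_u$.

Choose $\alpha\in\cD_{-u}-\cD_{-u}$ with $\alpha/L$ irrational. For fixed $l$ and small $c$, the upper positions over this segment include a translate of
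\[
\Bigl\{\alpha\sum_{i<l}\epsilon_i\beta^i:\ \epsilon_i\in\{0,1\}\Bigr\}.
\]
These sets equidistribute modulo $L$ as $l\to\infty$. Indeed, their $k$th Fourier coefficient has modulus $\prod_{i<l}|\cos(\pi k\beta^i\alpha/L)|$, and for $k\ne0$ the numbers $k\beta^i\alpha/L$ do not tend to $0$ modulo $1$. For large $l$, some offset therefore falls in the forbidden interval, a contradiction.
\end{proof}

Fix $m$ large, with $20R\beta^{-m}\le c_*$. A pair path of length $n$ is \emph{cut} at time $k\le n-m$ if the following holds. The two pieces at time $k$ lie on opposite sides of a line $\ell$, and one of them has a side on $\ell$. This side contains the projection onto $\ell$ of the disc of radius $10R\beta^{-m}$ about the position of that piece's descendant at time $k+m$. Being cut is a pattern in the sense of (P).

After a cut the two lineages stay within $R+2$ of the rescaled line. So, if $m$ is large enough, their digits in $(k,n-m]$ lie in $\cD_u$ and $\cD_{-u}$ respectively, where $u\perp\ell$.

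\begin{lemma}\label{lem:uncut}
The pair paths of length $n$ which are never cut have $e^{o(n)}$ ends.
\end{lemma}

\begin{proof}
Otherwise apply Prop.~\ref{prop:slide}(ii). By Lemma~\ref{lem:fault}, the two lineages of the limit path have their digits in $\cD_u$ and $\cD_{-u}$ eventually, and hence always. Some interval is not idle. So $\pm u\in E$, and the two sides are incommensurable and not both thin.

As they are not an exceptional pair, one of them is a finite union of segments. At some time, the common point of the two pieces is at distance at least $c_*$ from the endpoints of this side. By Lemma~\ref{lem:nopen}, the approximating paths are cut at that time, a contradiction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:rigid} when there is a straight side]
The words of any two pieces of $\cN$ define a pair path. Call the two pieces \emph{loose} if this path is cut and, after the first cut time $k$, neither lineage has a constant digit throughout $(k,n-m]$. Otherwise call them \emph{tight}.

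Tight pairs have $e^{o(n)}$ possible differences. For uncut paths this is Lemma~\ref{lem:uncut}. For the others, that lemma bounds the number of values of $z_k$, and the constant lineage leaves boundedly many continuations. So the connected components of the tightness graph have $e^{o(n)}$ possible shapes. If there is one component, we have alternative (1).

Otherwise each piece has a loose partner, which assigns to it a direction $u\in E$ as above. This direction does not depend on the partner, since a non-constant run of digits lies in at most one $\cD_u$. Loose pieces have opposite directions. Hence there are exactly two components, a lower one with direction $u$ and an upper one with direction $-u$.

For a loose pair, the facing sides of the ancestors at time $n-m$ lie on the same lines as those at the cut time. Take a lower piece whose ancestor at time $n-m$ has the highest top, and an upper piece whose ancestor has the lowest bottom. The line $\ell$ of their first cut separates the two components, and by the definition of a cut it has the last property in (2). Its position relative to either component is determined by the cut time $k$, the value $z_k$ and boundedly many further choices. This gives $e^{o(n)}$ possibilities.
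\end{proof}

\subsection{The parallel volume}

We now prove Thm.~\ref{thm:main}. Assume that $P\in C^6$. By Prop.~\ref{prop:neck}, Thm.~\ref{thm:rigid} applies.

Put $I=[\eps_0+3,|\beta|(\eps_0+3)]$ and take $R\ge4\max I+40$. Let $s\to0$, put $\delta=s^7$, and choose $n=O(\log(1/s))$ with $\theta^n\le\delta$. We replace $F$ by a finite union $\widetilde F$ of points and segments. In the spiral case, $\widetilde F$ is a $\delta$-net in $\Vis$ with $s^{-o(1)}$ points. In the real case, it is the union of the sides $\Phi_u$, $u\in E$, with all their gaps of length at most $\delta$ filled in.

Put $\widetilde K=\widetilde F+T_n$. For $\eps\in I$ we have $(K_n)_{\eps-\delta}\subset\widetilde K_\eps\subset(K_n)_{\eps+\delta}$. Therefore
\begin{equation}\label{eq:approx}
\widetilde V(\eps):=N^{-n}\lambda_2(\widetilde K_\eps)=V(\eps)+O(s^7)\qquad(\eps\in I).
\end{equation}

Consider open discs with radius in $I$ which miss $\widetilde K$ and touch it in at least two \emph{contacts}. A contact is \emph{flat} if it is interior to a segment in $\widetilde K$. The disc is \emph{regular} if it has exactly two contacts, they are not antipodal, and no segment of $\widetilde K$ ends tangentially at a non-flat contact.

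\begin{lemma}\label{lem:events}
The $s$-neighborhood of the set of radii of irregular discs has measure $o(1)$.
\end{lemma}

\begin{proof}
In the spiral case, the radius is determined by two or three points of one of the $s^{-o(1)}$ sets $\widetilde F+\cN$, $\cN\in\cT_n$. So there are $s^{-o(1)}$ radii.

In the real case, $\widetilde F\supset\Vis$, so the disc also misses $K_n$. Let $A$ consist of three contacts, or of both if there are only two. Let $j\ge0$ be maximal with $\beta^{-j}\ge\max(\operatorname{diam}A,\delta)$, and put $j=0$ if $\operatorname{diam}A>1$. Magnify by $\beta^j$, and apply Thm.~\ref{thm:rigid} at level $n+j$ to a piece within distance $1$ of $A$.

In alternative (2), the disc lies locally on one side of $\ell$, and we keep only the pieces on that side. A contact on $\ell$ is flat, because the side containing the chord of $\ell$ is part of the magnified $\widetilde K$. This is clear if that side has level at most $n$, and follows from Lemma~\ref{lem:vis}(i) otherwise.

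So in both alternatives, a member of $\cT_{n+j}$ provides boundedly many sides $Y$ and lines with the following properties. Each flat contact in $A$ lies on one of the lines, and each non-flat contact lies in some $\partial Y$. There are $s^{-o(1)}$ choices of $j$ and of this member, and we fix one.

For a non-flat contact $a\in\partial Y$, let $g(a)$ be the length of the longest gap of $Y$ ending at $a$, with $g(a)=\infty$ at the ends of $Y$. Only $O(1/\xi)$ points have $g\ge\xi$. The component along $Y$ of the vector from $a$ to the center is at most $g(a)$. Also $g(a)\ge\delta\beta^j$, since shorter gaps were filled.

Choose $c\in(0,1)$ such that every $\partial\Phi_u$ is covered by $O(\xi^{c-1})$ intervals of length $\xi$. Define $\xi_0>\dots>\xi_4=s^{1/4}$ by $\xi_{i+1}=\xi_i^{2/c}$. For some $i\le3$, no contact in $A$ has $g\in[\xi_{i+1},\xi_i)$.

Suppose first that all non-flat contacts in $A$ have $g\ge\xi_i$. Up to boundedly many choices, the radius is then determined by three points or lines, or by two of them together with an antipodal or tangential condition. This gives $O(s^{-3/4})$ radii.

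Otherwise some $a\in\partial Y$ has $g(a)<\xi:=\xi_{i+1}$. Then the original diameter of $A$ exceeded $\delta$, so there is $a'\in A$ with $|a-a'|\ge1/(2\beta)$. Write $\rho=\beta^j\eps$ for the magnified radius. The center is $a+\rho u+O(\xi)$, where $u$ is a unit normal of $Y$.

If $a'$ is non-flat with $g(a')\ge\xi_i$, let $y$ be its height above the line of $Y$. Then $2\rho y=|a-a'|^2+O(\xi)$. Thus
\[
\eps=C_{a'}|a-a'|^2+O(\xi),
\]
where $C_{a'}=\beta^{-j}/(2y)$ is bounded and does not depend on $a$.

In the remaining case the center is also $a'+\rho u'+O(\xi)$, where $u'$ is a unit normal of the line belonging to $a'$. Necessarily $u'\ne u$, and
\[
\rho\,(1-\langle u,u'\rangle)=\langle a-a',u'\rangle+O(\xi).
\]
Here $u,u'$ come from a finite set, and $\langle a',u'\rangle$ depends only on the line.

In both cases, $\eps$ is within $O(\xi)$ of the image of $\partial Y$ under one of $O(1/\xi_i)$ uniformly Lipschitz functions. The $s$-neighborhood of these radii has measure $O(\xi_i^{-1}\xi^c)=O(\xi_0)$. The total is $s^{-o(1)}(s^{1/4}+\xi_0)=o(1)$.
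\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Lemma~\ref{lem:events}, every point of $I$ is a limit of closed intervals $J\subset I$ of length $s$ which contain no irregular radius.

The derivative $N^n\widetilde V'(\eps)$ is the length of the boundary of $\widetilde K_\eps$. This boundary consists of finitely many circular arcs and segments, whose angles and lengths are non-increasing on $J$. Each of their ends either has a fixed normal or is the center of a regular disc. Near such a center, the distance to $\widetilde K$ is the minimum of two distances to points or lines, with linearly independent gradients. By the implicit function theorem and compactness, the disc persists throughout $J$ with the same two points or lines.

Hence, up to a polynomial of degree at most one, $N^n\widetilde V'$ is on $J$ a sum of terms
\begin{equation}\label{eq:terms}
\eps\arcsin\frac{r}{\eps},\qquad 2\eps\arcsin\sqrt{\frac{h}{2\eps}},\qquad-\sqrt{h(2\eps-h)}.
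\end{equation}
The first arises from two points at distance $2r<2\eps$. The other two arise together from a point at distance $h<2\eps$ from a line. In the expansions of \eqref{eq:terms} in descending powers of $\eps$, all negative powers have nonnegative coefficients. So, on $J$,
\[
\widetilde V(\eps)=a_0+a_1\eps+a_2\eps^{3/2}+a_3\eps^2+\sum_\mu c_\mu\frac{\eps^\mu}{\mu},\qquad c_\mu\ge0,
\]
where $\mu$ runs through $\frac12,-\frac12,-1,-\frac32,\dots$. Moreover, $c_{1/2}$ and $c_{-1/2}$ are constant multiples of $N^{-n}\sum h^{3/2}$ and $N^{-n}\sum h^{5/2}$.

Put $\vartheta=\eps\frac{d}{d\eps}$, $\gamma=2-D\in(0,1)$ and $q(x)=-x(x-1)(x-\frac32)(x-2)$. Then $b_\mu:=c_\mu q(\mu)/\mu\ge0$, and
\begin{equation}\label{eq:pos}
q(\vartheta)\widetilde V=\sum_\mu b_\mu\eps^\mu,\qquad(\vartheta-\gamma)^2q(\vartheta)\widetilde V=\sum_\mu(\mu-\gamma)^2b_\mu\eps^\mu\ge0 .
\end{equation}
Average against a smooth probability density supported in $J$, obtained by rescaling a fixed one. By \eqref{eq:approx} and integration by parts, the averages of the derivatives of $\widetilde V$ of order at most six converge to the corresponding derivatives of $V$ at the limit point of $J$.

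Write $q(\vartheta)V=\eps^\gamma G(\log\eps)$. The function $G$ is periodic, and \eqref{eq:pos} gives $G''\ge0$. So $G$ is constant. It equals $q(\gamma)$ times the logarithmic mean of $P$, which is positive. Thus the averages of the first sum in \eqref{eq:pos} have a positive limit, while those of the second tend to zero. If $\gamma\ne\frac12$, this is absurd, since $(\mu-\gamma)^2$ is bounded below.

Let $\gamma=\frac12$. Then $c_{1/2}$ is bounded below and $c_{-1/2}\to0$. Each boundary arc or segment contributes a nonnegative amount to $\widetilde V'-\eps\widetilde V''$, because its angle or length is non-increasing. A term of the second kind in \eqref{eq:terms} contributes at least $cN^{-n}\sqrt h$. So $N^{-n}\sum h^{1/2}$ is bounded. The Cauchy--Schwarz inequality gives $c_{1/2}^2\le Cc_{-1/2}\to0$, a contradiction.

We have shown that $P\notin C^6$. In particular $P$ is not constant, which proves (i). Also, $P(e^x)$ has infinitely many nonzero Fourier coefficients. By Lemma~\ref{lem:V}, the tube zeta function continues meromorphically beyond $\operatorname{Re}s=D$. Its residues at the points $D+2\pi ik/\log|\beta|$ are these coefficients. This proves (ii).
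\end{proof}

\section{Examples}\label{sec:ex}

We use the standard fact that $F$ is connected if the intersection graph of its first-level pieces is connected.

\begin{ex}
Let $\zeta=e^{i\pi/3}$ and $\beta=2+\zeta$, and let $\cD$ consist of the six powers of $\zeta$. The attractor is obtained from the Gosper island by repeatedly removing central tiles. The digits are distinct modulo $\beta$ in $\mathbb Z[\zeta]$, so the OSC holds.

The identity $\beta\zeta^k=(\zeta^k-\zeta^{k+3})+\zeta^{k+1}$ shows that $\cD\subset F-F$. Adjacent pieces therefore meet, and $F$ is connected. Here $D=2\log6/\log7$, and we are in the spiral case. By Cor.~\ref{cor:main}(i), $F$ is not Minkowski measurable.
\end{ex}

\begin{ex}
Let $\beta=5$, let $\alpha\in(1,3)$ be irrational, and put
\[
\cD=\{j+ki:\ 0\le j\le4,\ 1\le k\le4\}\cup\{0,\alpha,4\}.
\]
The open unit square is feasible, and $D=\log23/\log5$. The set $F$ contains the left, right and top edges of the square, from which it follows that $F$ is connected. Its bottom side is a Cantor set which is incommensurable with the top side.

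Vertically adjacent pieces of level $n+1$ occur with the $2^n$ distinct horizontal offsets $\alpha\sum_{k<n}\epsilon_k5^k$ modulo $1$, where $\epsilon_k\in\{0,1\}$. So the number of neighbor maps grows exponentially, and alternative (2) of Thm.~\ref{thm:rigid} cannot be dropped for lack of growth. There is no exceptional pair, since the top side is a segment. Thus Thm.~\ref{thm:main} applies for every such $\alpha$.
\end{ex}

\begin{ex}
The Sierpinski $n$-gons, $n\ne4$, are generated by $n$ homotheties at the vertices of a regular $n$-gon, with the ratio at which the pieces just touch. They have no parallel edges if $n$ is odd, and they are centrally symmetric if $n$ is even. By Thm.~\ref{thm:main}, none of them is Minkowski measurable. For smaller ratios one obtains the $n$-flake dusts studied in \cite{FL2}, all of which are covered by Rem.~\ref{rem:dust}.
\end{ex}

\end{document}
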